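\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Int}{\operatorname{int}}
\newenvironment{nproof}[1][Proof.]{\noindent\textit{#1}}{\hfill Q.E.D.\bigskip}

\title{\Large The Soul Theorem for Finsler Manifolds with\\ Nonnegative Weighted Flag Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Cheeger--Gromoll soul theorem for the weighted flag curvature of Shen and Zhao. A forward complete open Finsler manifold with nonnegative weighted flag curvature is diffeomorphic to the normal bundle of a compact totally convex submanifold. The metric need not be reversible or of Berwald type. By a different method, we show that a forward and backward complete open manifold with positive flag curvature is homeomorphic to $\R^n$ as soon as its weighted flag curvature is nonnegative near infinity. Here the $T$-curvature is unrestricted on an arbitrarily large compact set.

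\bigskip
\noindent{\bf Keywords:} Finsler metric, flag curvature, $T$-curvature, soul, Morse theory\\
{\bf MSC(2020):} 53C60, 53C20, 58E10
\end{abstract}

\section{Introduction}

Two classical theorems describe how curvature determines the topology of a complete open Riemannian manifold. Gromoll and Meyer \cite{GM} treated positive sectional curvature, where the manifold is a Euclidean space. Cheeger and Gromoll \cite{CG} then found the general structure: in nonnegative curvature the manifold is a vector bundle over a compact totally convex submanifold, its \emph{soul}.

In Finsler geometry, the flag curvature does not by itself control second derivatives of distance functions along geodesics. The discrepancy is the $T$-curvature \cite{Sh}. Shen and Zhao \cite{SZ} asked whether the Gromoll--Meyer theorem holds for positive flag curvature. They combined the two quantities into a weighted flag curvature $K^\alpha$, recalled in (\ref{Kalpha}), and proved the theorem under the hypothesis $K^\alpha>0$.

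Less is known in nonnegative curvature. The absence of a Finsler soul theorem was pointed out by Lakzian \cite{La}. Kell proved one for Berwald metrics, where $T=0$, by passing to an affinely equivalent Riemannian metric \cite{Ke1}. He also obtained a weak soul for uniformly smooth metric spaces \cite{Ke2}. Kondo, Ohta and Tanaka \cite{KOT} proved finite topological type under hypotheses that include slow diameter growth and the vanishing of the radial $T$-curvature near infinity. Our main result is the following.

\begin{thm}\label{SOUL}
Let $(M,F)$ be a forward complete open Finsler manifold with $K^\alpha\ge0$ for some $\alpha>0$. Then $M$ contains a compact, totally convex, totally geodesic $C^\infty$ submanifold $S$ without boundary, and $M$ is diffeomorphic to the normal bundle $TM|_S/TS$.
\end{thm}

For a Riemannian metric $K^\alpha$ is the sectional curvature, so this contains the soul theorem of \cite{CG}. Non-Berwald examples with a nontrivial soul are given in Remark \ref{EX}. A soul of positive dimension forces both ingredients of $K^\alpha$ to vanish on certain flags.

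\begin{thm}\label{FLAT}
In the setting of Theorem \ref{SOUL}, let $c$ be a ray issuing from $S$, and let $E$ be parallel along $c$ with $0\ne E(0)\in TS$. Then
\[
g_{c'}(c',E)=0,\qquad T_{c'}(E)=0,\qquad K(c',E)=K^\alpha(c',E)=0 .
\]
In particular, $M$ is diffeomorphic to $\R^n$ if $K$ or $K^\alpha$ is positive outside a compact set, or at one point of $S$.
\end{thm}

This includes \cite[Theorem 1.1]{SZ}. We then return to the question about the flag curvature $K$ itself. For metrics complete in both directions, such as complete reversible ones, the $T$-curvature can matter only at infinity.

\begin{thm}\label{GM}
Let $(M^n,F)$ be a forward and backward complete open Finsler manifold with $K>0$. Assume one of the following:
\begin{enumerate}
\item[(i)] $K^\alpha\ge0$ outside a compact set, for some $\alpha>0$;
\item[(ii)] $F$ and its reverse each have a proper Busemann function that is $C^\infty$ outside a compact set.
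\end{enumerate}
Then $M$ is homeomorphic to $\R^n$, and diffeomorphic to it if $n\ne4$.
\end{thm}

Condition (i) holds whenever $F$ is Riemannian or Berwald near infinity. Condition (ii) does not involve the $T$-curvature at all.
\bigskip

The soul is constructed by the scheme of \cite{CG}, using the second variation estimate of \cite{SZ}. The usual critical point argument for the diffeomorphism does not carry over. Convexity puts the \emph{velocities} of the shortest geodesics to $S$ in an open half-space, whereas critical point theory concerns their Legendre transforms, and the Legendre transform is not linear. We use a differential inclusion instead. In Theorem \ref{GM} no convexity is available on the compact part of $M$. There we apply Morse theory to geodesics with free ends near infinity, in the tradition of Frankel \cite{Fr} and Wilking \cite{Wi}.

Two questions are not settled here. One is whether Theorem \ref{GM} holds with neither (i) nor (ii). The other is whether positivity at a single arbitrary point suffices in Theorem \ref{FLAT}, as it does in Perelman's Riemannian theorem \cite{Pe}.

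\section{Preliminaries}

Manifolds are connected and have dimension $n\ge2$. We follow the notation of \cite{Sh,SZ}. Thus $g_y$ is the fundamental tensor, $G^k$ are the spray coefficients, $\Gamma^k_{ij}=\partial^2G^k/\partial y^i\partial y^j$, and $R_y$ is the Riemann curvature. A geodesic is \emph{normal} if it has unit speed. Parallel translation along a geodesic $c$ is linear and preserves $g_{c'}$. We write $\gamma_v$ for the geodesic with $\gamma_v'(0)=v$, and $H^2f(v)=(f\circ\gamma_v)''(0)$. The \emph{reverse} of $F$ is $\bar F(v)=F(-v)$; its geodesics are those of $F$ run backwards. A set is \emph{totally convex} if it contains every geodesic segment whose endpoints it contains. A function is called \emph{proper} if its sublevel sets are compact.

\begin{Def}
A \emph{Busemann function} is a function $b:M\to\R$ such that $b(z)-b(x)\le d(x,z)$ for all $x,z$, and such that from every $x$ there issues a ray $c$ with $b(c(t))=b(x)+t$.
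\end{Def}

Such a function is locally Lipschitz, and for this ray
\begin{equation}\label{SUPP}
b(z)\ge b(x)+l-d(z,c(l))\qquad(z\in M,\ l>0),
\end{equation}
with equality at $z=x$. On a forward complete open manifold there are two standard examples (see \cite[\S5.1]{SZ}):
\[
b_c(x)=\lim_{t\to\infty}\big(t-d(x,c(t))\big),\qquad b_p(x)=\lim_{t\to\infty}\big(t-d(x,S^+(p,t))\big).
\]
Here $c$ is a ray and $S^+(p,t)=\{z\mid d(p,z)=t\}$. One has $b_c(c(t))=t$, and $b_p(c(t))=t$ for every ray $c$ issuing from $p$.

The functions we meet will be convex only in the following weak sense.

\begin{Def}
A continuous function $u:[0,l]\to\R$ is \emph{$\kappa$-convex} if for every $t\in(0,l)$ and $\e>0$ there is a $C^2$ function $\varphi\le u$, defined near $t$, with
\[
\varphi(t)=u(t),\qquad \varphi''(t)\ge-\kappa|\varphi'(t)|-\e .
\]
\end{Def}

\begin{lem}\label{MAX}
Let $u$ be $\kappa$-convex, with $u(0)\le A$ and $u(l)\le B\le A$. Then
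\[
u(t)\le A-(A-B)\,\frac{e^{(\kappa+1)t}-1}{e^{(\kappa+1)l}-1}.
\]
The same holds with the two endpoints exchanged.
\end{lem}

\begin{nproof}
By continuity in $A$ we may assume $A>B$. The right side $w$ satisfies $w'\neq0$ and $w''=-(\kappa+1)|w'|$. At a positive maximum $t$ of $u-w$, every lower support $\varphi$ has $\varphi'=w'$ and $\varphi''\le w''$. This is impossible when $\e<|w'(t)|$. Finally, $\kappa$-convexity is preserved by $t\mapsto l-t$.
\end{nproof}

Following \cite{BP}, we call $f$ \emph{peakless} if on each geodesic segment its interior values are at most the larger endpoint value, and are strictly smaller when the two endpoint values differ. The sublevel sets of a peakless function are totally convex. By Lemma \ref{MAX}, $f$ is peakless if along each normal geodesic segment it is $\kappa$-convex for some $\kappa$.

\section{The Weighted Flag Curvature}

Let $F(y)=1$, and put $|v|^2=g_y(v,v)$ and $v^\bot=v-g_y(y,v)y$. The $T$-curvature is
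\[
T_y(v)=g_{kl}(y)y^l\left[2G^k(v)-\Gamma^k_{ij}(y)v^iv^j\right].
\]
It is positively $2$-homogeneous and $C^1$ in $v$, also at $v=0$. Hence over each compact set there is a constant $\kappa$ with
\begin{equation}\label{LIP}
|T_y(v)-T_y(v^\bot)|\le\kappa\,|g_y(y,v)|\qquad\text{when }F(y)=F(v)=1 .
\end{equation}
Let $\dot T_y(v)$ be the derivative at $0$ of $T_{\gamma_y'}(E)$, where $E$ is parallel along $\gamma_y$ and $E(0)=v$. For $v=v^\bot\ne0$, the weighted flag curvature of \cite{SZ} is
\begin{equation}\label{Kalpha}
K^\alpha(y,v)=K(y,v)+\frac{\dot T_y(v)}{|v|^2}-\alpha\frac{T_y(v)^2}{|v|^4}.
\end{equation}
The reverse metric has $\bar G^k(v)=G^k(-v)$, so
\begin{equation}\label{REV}
\bar T_{-y}(-v)=-T_y(v),\qquad \bar K(-y,-v)=K(y,v),\qquad \bar K^\alpha(-y,-v)=K^\alpha(y,v).
\end{equation}

Let $H(s,t)$ be a $C^\infty$ variation of a normal geodesic $c:[0,l]\to M$ with variation field $V$, and let $L(s)$ be the length of $H(s,\cdot)$. Suppose that $H(\cdot,0)$ and $H(\cdot,l)$ are geodesics, possibly constant. Then (\cite{Sh}, \cite[\S4]{SZ}) we have $L'(0)=g_{c'}(c',V)|_0^l$ and
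\begin{equation}\label{VAR}
L''(0)=\int_0^l\left[|D_{c'}V^\bot|^2-g_{c'}(R_{c'}V^\bot,V^\bot)\right]dt+T_{c'(0)}(V(0))-T_{c'(l)}(V(l)).
\end{equation}

Given a unit vector $v$ at $c(0)$, let $E$ be parallel along $c$ with $E(0)=v^\bot$. We shall use the variations
\begin{equation}\label{H}
H(s,t)=\gamma_{V(t)}(s),\qquad V(t)=j(t)E(t)+\Big(1-\frac tl\Big)g_{c'(0)}(c'(0),v)\,c'(t),
\end{equation}
where $j\equiv1$ or $j(t)=1-t/l$. They are $C^\infty$, because $V$ is either nowhere zero or $(1-t/l)$ times a nowhere zero field. The next estimate is the one in \cite[\S4]{SZ}, combined with (\ref{LIP}).

\begin{lem}\label{SECVAR}
For the variations (\ref{H}), $L'(0)=-g_{c'(0)}(c'(0),v)$ and
\[
L''(0)\le|E|^2\int_0^l\left[\Big(1+\frac1\alpha\Big)j'^2-j^2K^\alpha(c',E)\right]dt+\kappa|L'(0)|,
\]
where the first term is omitted if $E=0$.
\end{lem}

\begin{nproof}
Write $T=T_{c'}(E)$. By (\ref{LIP}), the boundary terms in (\ref{VAR}) are at most
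\[
\kappa|L'(0)|-j^2T\big|_0^l=\kappa|L'(0)|-\int_0^l(j^2\dot T+2jj'T)\,dt .
\]
Now use (\ref{Kalpha}) and the inequality $-2jj'T\le\alpha j^2T^2/|E|^2+|E|^2j'^2/\alpha$.
\end{nproof}

\begin{rem}\label{EX}\rm
Let $M=(S^3\times\R^2)/S^1$, where $S^3$ is round, $\R^2$ is a paraboloid of revolution, and $S^1$ acts by the Hopf action and by rotations. The quotient metric has nonnegative curvature, and $M\simeq S^2$. By O'Neill's formula, a plane of zero curvature lifts to a plane spanned by horizontal vectors $(X,0)$ and $(0,U)$, so $U$ is orthogonal to the rotation field. Hence some vector $y_0$ lies in no such plane.

Perturb the metric slightly in a small conic neighborhood of $y_0$, making some tangent norm non-Euclidean. This changes $K^\alpha(y,v)$ only when $y$ or $v$ lies in that neighborhood, and on those flags $K^\alpha$ had a positive lower bound. So $K^\alpha\ge0$ persists. The new metric is not Berwald, since its tangent norms are not all isometric.
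\end{rem}

\section{Totally Convex Sets}

In this section $M$ is forward complete, $C$ is a nonempty closed totally convex set, and no curvature bound is assumed. Let $k=\dim C$ be the largest dimension of a $C^\infty$ submanifold contained in $C$. Let $C^\circ$ be the union of all such submanifolds of dimension $k$, and put $\partial C=C\setminus C^\circ$. The first lemma adapts \cite[\S1]{CG}; compare \cite[Proposition 2.3]{SS}.

\begin{lem}\label{STRUCT}
\begin{enumerate}
\item[(a)] If a geodesic segment in $C$ meets $C^\circ$, then all its points other than the endpoints lie in $C^\circ$.
\item[(b)] $C^\circ$ is a totally geodesic $C^\infty$ submanifold, open and dense in $C$. Parallel translation along its geodesics preserves $TC^\circ$.
\item[(c)] Near each of its points, $C$ lies in a $k$-dimensional $C^\infty$ submanifold $P$. For any such $P$, the set $C^\circ$ is locally the interior of $C$ in $P$.
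\end{enumerate}
\end{lem}

\begin{nproof}
If $k=0$ then $C$ is a point, so let $k\ge1$. We work in an open set $U$ so small that distinct points $x,q\in U$ are joined by a unique minimal geodesic $\gamma_{xq}:[0,1]\to M$, which is free of conjugate points and depends smoothly on $(x,q)$. Let $W\subset C\cap U$ be a $k$-dimensional submanifold, $x\in W$, and $q\in C\cap U$ with $q\neq x$.

For $0<t<1$ the map $x'\mapsto\gamma_{x'q}(t)$ is a local diffeomorphism near $x$ that sends $W$ into $C$. Hence $\gamma_{xq}(t)\in C^\circ$. The same argument applies to $\gamma_{qx}$. Covering a long segment by overlapping short ones gives (a), and density follows.

Next, $\gamma_{xq}'(0)\in T_xW$. Otherwise $(x',t)\mapsto\gamma_{x'q}(t)$, with $x'\in W$, would produce a $(k+1)$-dimensional submanifold in $C$. So $C\cap U$ lies in the image $P_x$ under $\exp_x$ of a small ball in $T_xW$. This is a $k$-dimensional $C^1$ submanifold, and it is $C^\infty$ away from $x$. As $W$ is open in $P_x$, the sets $C$, $C^\circ$, $W$ and $P_x$ coincide near $x$. Thus $C^\circ$ is a submanifold, it is open in $C$, and the spray is tangent to $TC^\circ$. In adapted coordinates the normal components $G^a$ vanish on $TC^\circ$. So do their derivatives in the tangential $y$-directions, and this proves (b).

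For (c) at a point $z$, take $P=P_x$ with $x\in C^\circ$ close to $z$ and different from it. The last assertion holds because a $k$-dimensional submanifold of $P$ is open in $P$.
\end{nproof}

Fix $z\in\partial C$ and $P$ as in (c). Choose coordinates centered at $z$ in which $P$ is a linear subspace, identified with $T_zP$. Writing $B$ for closed coordinate balls in $P$, set
\[
O_z(C)=\{w\in T_zP\mid\text{for some }\delta>0,\ B(tw,\delta t)\subset C\text{ for all small }t>0\}.
\]
This is an open cone, and it does not contain $0$.

\begin{lem}\label{CONE}
\begin{enumerate}
\item[(a)] $O_z(C)$ is convex.
\item[(b)] If $\sigma$ is a geodesic with $\sigma(0)=z$ and $\sigma(s)\in C^\circ$, where $s$ has either sign, then $s\,\sigma'(0)\in O_z(C)$.
\item[(c)] Let $c:[0,l]\to C$ be a shortest normal geodesic from a point of $C^\circ$ to $\partial C$, with $c(l)=z$ and $c'(l)=y$. Then $O_z(C)=\{w\in T_zP\mid g_y(y,w)<0\}$.
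\end{enumerate}
\end{lem}

\begin{nproof}
We use the following consequence of Brouwer's theorem. If a continuous map $B(a,r)\to P$ moves each point by less than $r/2$, then its image contains $B(a,r/2)$.

(a) Let $w_1,w_2\in O_z(C)$ and let $\delta$ be small. Send $u\in B(t(w_1+w_2),\delta t)$ to the midpoint of the minimal geodesic from $2tw_1$ to $2u-2tw_1$. The image lies in $C\subset P$. By the geodesic equation, the map differs from the identity by $O(t^2)$. Hence $w_1+w_2\in O_z(C)$.

(b) By Lemma \ref{STRUCT}(a) we may take $|s|$ small. The argument is then local, so after passing to $\bar F$ if necessary we may take $s>0$. The map $\exp_z^{-1}$ sends a neighborhood of $\sigma(s)$ in $C^\circ$ onto a $k$-dimensional submanifold $W\ni s\sigma'(0)$. The corresponding geodesics lie in $P$, so $W$ is an open subset of $T_zP$. On $tW$, the map $\exp_z$ has values in $C$ and differs from the identity by $O(t^2)$. This gives (b).

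(c) Fix a small $\e>0$. For small $u\in P$, the curve
\[
t\mapsto c(t)+\e^{-1}(t-l+\e)u,\qquad l-\e\le t\le l,
\]
lies in $P$, ends at $u$, and has length $\e+g_y(y,u)+O(|u|^2)$. If this length is less than $\e=d(c(l-\e),\partial C)$, the curve misses $\partial C$ and therefore stays in $C^\circ$. So $O_z(C)$ contains the stated half-space. An open convex cone not containing $0$ cannot be larger.
\end{nproof}

\section{Proof of Theorem \ref{SOUL}}

Throughout this section $(M,F)$ satisfies the hypotheses of Theorem \ref{SOUL}.

\subsection{The Busemann function and the soul}

\begin{lem}\label{BUS}
Every Busemann function is peakless, and $b_p$ is proper.
\end{lem}

\begin{nproof}
Let $v$ be a unit vector at $x$, and let $c$ be as in (\ref{SUPP}). Apply (\ref{H}) to $c|_{[0,l]}$ with $j=1-t/l$. Then $\varphi=b(x)+l-L$ supports $b\circ\gamma_v$ from below at $0$. By Lemma \ref{SECVAR},
\[
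\varphi''(0)\ge-\kappa|\varphi'(0)|-\Big(1+\frac1\alpha\Big)\frac{|E|^2}{l}.
\]
Since $l$ is arbitrary, $b$ is $\kappa$-convex along normal geodesics, with $\kappa$ uniform on compact sets.

Suppose that $\{b_p\le a\}$ is noncompact for some $a\ge0$. This set is totally convex and contains $p$. Minimal geodesics from $p$ to a divergent sequence in it therefore subconverge to a ray contained in it. But $b_p\to\infty$ along that ray.
\end{nproof}

\begin{lem}\label{DIST}
If $C$ is compact and totally convex and $\partial C\ne\emptyset$, then $f=-d(\cdot,\partial C)$ is peakless on $C$.
\end{lem}

\begin{nproof}
On a segment contained in $\partial C$ we have $f=0$. By Lemma \ref{STRUCT}(a), it remains to check $\kappa$-convexity at $s=0$ along $\gamma_v$, for a unit vector $v\in T_xC^\circ$. Let $c:[0,l]\to C$ be a shortest normal geodesic from $x$ to $\partial C$, and use (\ref{H}) with $j\equiv1$. By Lemma \ref{STRUCT}(b), $V(t)$ is tangent to $C^\circ$ for $t<l$.

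We claim that $H(s,\cdot)$ meets $\partial C$ for every small $s\ne0$. Let $\sigma_t$ be the segment of $H(\cdot,t)$ between the parameters $0$ and $s$. The set of $t\in[0,l)$ with $\sigma_t\subset C^\circ$ is open and contains $0$. Let $[0,t_*)$ be its component containing $0$. Then $\sigma_{t_*}\subset C$.

If $t_*<l$, the segment $\sigma_{t_*}$ has the endpoint $c(t_*)$ in $C^\circ$ but is not contained in $C^\circ$. So $H(s,t_*)\in\partial C$ by Lemma \ref{STRUCT}(a). If $t_*=l$, then $V(l)=E(l)$ is $g_{c'(l)}$-orthogonal to $c'(l)$. So $H(s,l)\in\partial C$ by Lemma \ref{CONE}(b),(c). This proves the claim.

Thus $-L$ supports $f\circ\gamma_v$ from below at $0$. By Lemma \ref{SECVAR}, $-L''(0)\ge-\kappa|L'(0)|$.
\end{nproof}

Put $C_0=M$ and $f_0=b=b_p$. Inductively, let $C_{i+1}$ be the minimum set of $f_i$ on $C_i$. It is compact and totally convex. If $\partial C_{i+1}\ne\emptyset$, put $f_{i+1}=-d(\cdot,\partial C_{i+1})$. From each point of $C_i^\circ$ there is a geodesic in $C_i$ along which $f_i$ strictly increases. Hence $\dim C_{i+1}<\dim C_i$, and the construction ends with a set $S=C_r$ such that $\partial S=\emptyset$. By Lemma \ref{STRUCT}, $S$ is a compact totally geodesic submanifold without boundary.

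For $x\in C_i\setminus C_{i+1}$ consider the totally convex set
\[
Q(x)=\{z\in C_i\mid f_i(z)\le f_i(x)\}.
\]
It contains the nonempty open subset $\{f_i<f_i(x)\}$ of $C_i^\circ$, so it has the same dimension as $C_i$. We use the same local submanifolds $P$ for both. A point with $f_i=f_i(x)$ either lies in $\partial C_i$, or is a limit of points of $C_i$ where $f_i$ is larger. Therefore
\begin{equation}\label{Q}
Q(x)^\circ=\{z\in C_i\mid f_i(z)<f_i(x)\}\supset S,\qquad x\in\partial Q(x).
\end{equation}

\subsection{A differential inclusion}

For $x\notin S$, let $\mathcal Y_0(x)$ be the set of initial vectors of the shortest normal geodesics from $x$ to $S$, and let $\mathcal Y(x)$ be its convex hull in $T_xM$. By (\ref{Q}) and Lemma \ref{CONE}(a),(b),
\begin{equation}\label{INW}
\mathcal Y(x)\subset O_x(Q(x)).
\end{equation}
A \emph{solution} is a locally Lipschitz curve $\beta:[0,\infty)\to M\setminus S$ with $\beta'\in\mathcal Y(\beta)$ almost everywhere.

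We need a standard compactness property (cf. \cite{AC}). Fix a complete Riemannian distance on $TM$ and a compact set $A\subset M\setminus S$. Let $\beta_m:[0,\infty)\to A$ be Lipschitz curves whose velocities are almost everywhere convex combinations of vectors within distance $\delta_m\to0$ of $\mathcal Y_0$. Then a subsequence converges locally uniformly to a solution.

Indeed, a limit $\beta$ exists by the Arzel\`a--Ascoli theorem. The set $\mathcal Y_0$ is closed in $T(M\setminus S)$. So in a chart, for small $h$ and large $m$, the quotient $(\beta_m(t+h)-\beta_m(t))/h$ is an average of vectors close to the compact convex set $\mathcal Y(\beta(t))$. Let $m\to\infty$ and then $h\to0$.

\begin{lem}\label{NOSOL}
No solution is contained in a compact set $A\subset M\setminus S$.
\end{lem}

\begin{nproof}
Let $\beta$ be a solution contained in $C_i$, where $i<r$. Suppose that $\beta(t)\notin C_{i+1}$ and $\beta'(t)\in\mathcal Y(\beta(t))$. Near time $t$ the curve lies in $P$. By (\ref{INW}) and the definition of the cone, $\beta(t+h)\in Q(\beta(t))^\circ$ for all small $h>0$. That is, $f_i(\beta(t+h))<f_i(\beta(t))$.

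The function $f_i\circ\beta$ is locally Lipschitz. On any interval where $\beta\notin C_{i+1}$, it therefore has nonpositive derivative almost everywhere and is constant on no subinterval. So it is strictly decreasing there. In particular, if $\beta(0)\in C_{i+1}$, then $\beta$ stays in $C_{i+1}$.

Let $\mathcal B_i$ be the set of solutions contained in $A\cap C_i$. It is compact and invariant under forward shifts of time. If it is nonempty, choose $\beta\in\mathcal B_i$ minimizing $f_i(\beta(0))$. By the above, $\beta(0)\in C_{i+1}$, and hence $\beta\in\mathcal B_{i+1}$. Since $A\cap C_r=\emptyset$, it follows that $\mathcal B_0=\emptyset$.
\end{nproof}

\subsection{Proof of Theorem \ref{SOUL}}

\begin{nproof}
Choose a complete Riemannian metric on $M$, and let $\rho$ be its distance from $S$. For small $\rho_0$, the set $D=\{\rho\le\rho_0\}$ is a closed tubular neighborhood, and
\begin{equation}\label{TUBE}
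d\rho(y)<0\qquad(x\in\partial D,\ y\in\mathcal Y_0(x)).
\end{equation}
To see this, let $\xi(t)$ be the normal component of $\gamma_y(t)$ in Fermi coordinates. Then $\xi(l)=0$ for some $l=O(\rho_0)$, and $\xi''$ is bounded. Hence $d\rho(y)=-\rho_0/l+O(l)$, which is negative for small $\rho_0$.

Fix $a>\max_Db$, and let $\delta>0$. For each $x\in M\setminus\Int D$, choose a point $q_x\ne x$ close to $x$ on a shortest geodesic from $x$ to $S$. For $z$ near $x$, let $Y_x(z)$ be the initial vector of the minimal normal geodesic from $z$ to $q_x$. This field is smooth, and $Y_x(x)\in\mathcal Y_0(x)$. If $x\notin C_1$, then $b(q_x)<b(x)$ because $b$ is peakless. Together with (\ref{TUBE}), this lets us choose a neighborhood $U_x$ such that
\begin{enumerate}
\item[(a)] $Y_x(U_x)$ has diameter less than $\delta$ in $TM$;
\item[(b)] $d\rho(Y_x)<0$ on $U_x\cap\partial D$;
\item[(c)] $b>b(q_x)$ on $U_x$ if $x\notin C_1$, and $b<a$ on $U_x$ if $x\in C_1$.
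\end{enumerate}
Patch the $Y_x$ into a smooth field $X_\delta$ by a partition of unity.

If $b(z)\ge a$, then (c) and Lemma \ref{CONE} give $X_\delta(z)\in O_z(Q(z))$. So $b$ strictly decreases along the orbits of $X_\delta$ in $\{b\ge a\}$. Consider a forward orbit that never reaches $D$. It is relatively compact, since $b$ is proper. It cannot remain in $\{b\ge a\}$, because $b$ would then be constant on its $\omega$-limit set. Thus it eventually stays in the compact set $A=\{b\le a\}\setminus\Int D$.

If such orbits existed for a sequence $\delta\to0$, then by (a) they would subconverge to a solution in $A$. This contradicts Lemma \ref{NOSOL}. Hence for some $\delta$ every forward orbit reaches $\partial D$, and by (b) it crosses $\partial D$ transversally inwards. Rescale $X_\delta$ to have unit Riemannian length. Its backward flow is then a diffeomorphism $\partial D\times[0,\infty)\to M\setminus\Int D$. So $M$ is $D$ with an open collar attached, and is diffeomorphic to the normal bundle of $S$.
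\end{nproof}

\section{Proof of Theorem \ref{FLAT}}

\begin{nproof}
The function $b_c$ is peakless and attains a maximum on $S$. Geodesics of $S$ through a maximum point extend in both directions within $S$, and they cover $S$. Hence $b_c$ is constant on $S$.

Normalize $v=E(0)$ to have $F(v)=1$, and apply (\ref{H}) to $c|_{[0,l]}$ with $j=1-t/l$. By (\ref{SUPP}), $L$ has a local minimum at $0$. From $L'(0)=0$ we get $v=v^\bot$. From $L''(0)\ge0$ and Lemma \ref{SECVAR} we get
\[
\int_0^l\Big(1-\frac tl\Big)^2K^\alpha(c',E)\,dt\le\Big(1+\frac1\alpha\Big)\frac1l .
\]
Letting $l\to\infty$ gives $K^\alpha(c',E)=0$. Since $K^{\alpha/2}\ge K^\alpha\ge0$, the same argument gives $K^{\alpha/2}(c',E)=0$. Subtracting, we find $T_{c'}(E)\equiv0$. Hence $\dot T_{c'}(E)=0$ and $K(c',E)=0$.

A ray issues from every point of $S$ and leaves every compact set. So each positivity assumption in the theorem forces $S$ to be a point.
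\end{nproof}

\section{Proof of Theorem \ref{GM}}

In this section $F$ is forward and backward complete and $K>0$. We first prepare case (i), and then treat both cases together.

\subsection{Estimates near infinity}

Let $Z_0$ be a compact set outside which $K^\alpha\ge0$.

\begin{lem}\label{END}
The function $b=b_p$ is proper. Outside a compact set it is $\kappa$-convex along normal geodesics, with $\kappa$ locally uniform, and there is a smooth vector field $X$ such that locally $db(X)$ has a positive lower bound almost everywhere.
\end{lem}

\begin{nproof}
There is no line in $M$. Indeed, along a line the index form $\int(j'^2-j^2K)\,dt$ would be negative for a long cutoff function $j$. It follows that there is a compact set $Z_1$ such that no ray issuing from outside $Z_1$ meets $Z_0$. Otherwise, by backward completeness, we would have rays meeting $Z_0$ at arbitrarily late times, and they would subconverge to a line.

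The first part of the proof of Lemma \ref{BUS} now gives $\kappa$-convexity outside $Z_1$. Let $a_0>\max\{0,\max_{Z_1}b\}$ and $a\ge a_0$. If a geodesic with endpoints in $\{b\le a\}$ left this set, Lemma \ref{MAX} applied to a maximal subsegment in $\{b>a\}$ would give a contradiction. So $\{b\le a\}$ is totally convex, and properness follows as in Lemma \ref{BUS}.

Let $b(x)>a_0$. Apply Lemma \ref{MAX} to a minimal geodesic from $x$ to $p$, up to the first point where $b=a_0$. This gives points $q$ arbitrarily close to $x$ with $b(q)<b(x)$. Fix one, and apply Lemma \ref{MAX} to the minimal normal geodesics from points near $x$ to $q$. Their initial vectors form a smooth field $Y$ with $db(Y)\le-\mathrm{const}<0$ wherever $b$ is differentiable. Patch the fields $-Y$ by a partition of unity.
\end{nproof}

The next lemma is what makes the $T$-curvature on $Z_0$ irrelevant.

\begin{lem}\label{INT}
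There is a compact set $Z_2$ with the following property. Let $c:[0,l]\to M$, $l>0$, be a normal geodesic with both endpoints outside $Z_2$, and let $E=E^\bot$ be parallel along $c$ with $|E|=1$. Then
\[
\int_0^l\left[K(c',E)+\dot T_{c'}(E)\right]dt>0 .
\]
\end{lem}

\begin{nproof}
Write $K$ and $T$ for the corresponding functions of $t$, and let $J=c^{-1}(Z_0)$. Off $J$ we have $K+\dot T\ge\alpha T^2$. If $J=\emptyset$, the integral is therefore positive unless $T\equiv0$. In that case it equals $\int K\,dt>0$.

Suppose $J\neq\emptyset$. Let $Z_2$ consist of the points within forward or backward distance $\Lambda$ of $Z_0$, where $\Lambda\ge1$ is chosen below. Put $j(t)=\min\{1,\operatorname{dist}(t,J)/\Lambda\}$. Then $j=1$ at both endpoints, so $\int\dot T\,dt=\int(j^2T)'\,dt$. Hence
\[
\int_0^l(K+\dot T)\,dt=\int_0^l\left[(1-j^2)K+j^2(K+\dot T)+2jj'T\right]dt\ge\int_0^l\Big[(1-j^2)K-\frac{j'^2}{\alpha}\Big]dt .
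\]
Let $K_0>0$ be the minimum of the flag curvature within forward or backward distance $1$ of $Z_0$. Take a maximal $1$-separated subset of $J$, with $N$ elements. The intervals of length $1$ centered at these elements do not overlap, and $j\le1/2$ on them. Also, $j'$ vanishes at distance more than $\Lambda+1$ from these elements. So the last integral is at least
\[
N\left(\frac34K_0-\frac{2(\Lambda+1)}{\alpha\Lambda^2}\right),
\]
which is positive for large $\Lambda$.
\end{nproof}

We also need a smoothing lemma, which is proved in the appendix.

\begin{lem}\label{SMOOTH}
Let $b$ be locally Lipschitz on $M$, and let $Z$ be compact. Suppose that near $Z$ the function $b$ is $\kappa$-convex along normal geodesics, and that $db(X)\ge c_0>0$ almost everywhere for a smooth field $X$. Then for each $\e>0$ there is a $C^\infty$ function $f$ on $M$ with $|f-b|<\e$ such that, at points of $Z$,
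\[
df(X)\ge c_0/2,\qquad H^2f(v)\ge-\e F(v)^2\quad\text{for }v\in\ker df .
\]
\end{lem}

\subsection{Morse theory with free endpoints}

Let $b^+$ and $b^-$ be proper Busemann functions of $F$ and $\bar F$, with vector fields $X^\pm$ near infinity along which they increase. In case (i) these come from Lemma \ref{END}, which applies to $\bar F$ by (\ref{REV}). In case (ii) we take the given functions and their gradients. After subtracting constants, we may assume that the sets $\{b^\pm\ge-3\}$ avoid all the exceptional compact sets above, and that
\begin{equation}\label{NEST}
\{b^-\ge-3\}\subset\{b^+\ge3\}.
\end{equation}
Put $Z^\pm=\{|b^\pm|\le2\}$. These are disjoint compact sets.

Choose smooth functions $f^\pm$ with $|f^\pm-b^\pm|<1/2$ as follows. In case (i), apply Lemma \ref{SMOOTH} on $Z^\pm$, to $F$ and $\bar F$ respectively, with a small $\e$. In case (ii), take $f^\pm=b^\pm$ near $Z^\pm$.

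For any such choice, $\Omega=\{f^+\le0\}$ is a compact smooth domain. The flow of $X^+$, rescaled to be complete, shows that
\begin{equation}\label{PROD}
M\setminus\Int\Omega\cong\partial\Omega\times[0,\infty),
\end{equation}
and that $B=\{b^+\ge-2\}$ deformation retracts onto $\partial\Omega$.

\begin{prop}\label{CONN}
The pair $(M,B)$ is $(n-1)$-connected.
\end{prop}

\begin{nproof}
Consider a relative homotopy class of dimension $k$, where $1\le k\le n-1$. After pushing its boundary along $X^+$, we may represent it by a family of broken geodesics $\sigma_\tau:[0,1]\to M$, $\tau\in[0,1]^{k-1}$. They start at a point $o\in\{b^-\ge1\}$, end in $\{b^+\ge3\}$, and are constant for $\tau$ on the boundary of the cube. Let their speeds be less than $\ell-1$. Note that $\ell$ does not depend on $\e$.

\medskip
\emph{The functional.} Choose a smooth $\Phi:\R\to[0,\infty)$ with $\Phi=0$ on $[0,\infty)$, $\Phi'<0$ on $(-\infty,0)$, and $\Phi(-1)>\ell^2$. By Sard's theorem there is a smooth proper function $\Psi\ge0$ on $M$ which has no critical values in $(0,\ell^2]$, and which vanishes near $o$ and near the compact set
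\[
\{x\mid d(x,\{b^+\le2\}\cup\{b^-\le2\})\le\ell\}.
\]
On $M^{m+1}$ define
\[
\mathcal E(x_0,\dots,x_m)=m\sum_{i=1}^md(x_{i-1},x_i)^2+\Phi(f^-(x_0))+\Phi(f^+(x_m))+\Psi(x_0).
\]
On $\{\mathcal E\le\ell^2\}$, all $x_i$ lie in a compact set independent of $m$, and $d(x_{i-1},x_i)\le\ell/\sqrt m$. For large $m$ this sublevel set is therefore a compact space of broken geodesics. Near it, $\mathcal E$ is $C^1$, and it is $C^\infty$ where consecutive vertices are distinct. Sampling the $\sigma_\tau$ at the times $i/m$ represents our class by a family with $\mathcal E\le(\ell-1)^2$, and with $\mathcal E=0$ on the boundary of the cube.

\medskip
\emph{Critical points.} Consider a critical point with $0<\mathcal E\le\ell^2$. By the first variation formula it is an unbroken geodesic with equally spaced vertices, of length $l\le\ell$. We have $f^-(x_0)>-1$ and $f^+(x_m)>-1$, and $df^\pm\ne0$ on $Z^\pm$. Also $\Phi\circ f^-$ and $\Psi$ have disjoint supports. So a constant critical path has $\mathcal E=0$, and therefore $l>0$.

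Let $c:[0,l]\to M$ be the normal parametrization. Varying $x_m$ shows that $f^+(x_m)<0$, so $x_m\in Z^+$. Then $\Psi$ vanishes near $x_0$, and varying $x_0$ shows that $x_0\in Z^-$. With $\mu^\pm=-\Phi'(f^\pm)/(2l)>0$, evaluated at the respective endpoints, we obtain
\begin{equation}\label{MULT}
g_{c'(l)}(c'(l),\cdot)=\mu^+df^+,\qquad g_{c'(0)}(c'(0),\cdot)=-\mu^-df^- .
\end{equation}
Evaluating on $X^\pm$ bounds $\mu^\pm$ independently of $\e$.

\medskip
\emph{The index.} Let $E=E^\bot$ be parallel along $c$ with $|E|=1$, and move the vertices by the variation $\gamma_{E(t)}(s)$. Each of the $m$ arcs has zero first variation, and its length bounds the distance between its ends. By (\ref{MULT}), $df^-(E(0))=df^+(E(l))=0$. So by (\ref{VAR}), the Hessian of $\mathcal E$ in this direction is at most $2l\,I(E)$, where
\[
I(E)=-\int_0^lK(c',E)\,dt+T_{c'(0)}(E(0))-T_{c'(l)}(E(l))-\mu^-H^2f^-(E(0))-\mu^+H^2f^+(E(l)).
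\]

In case (i), Lemma \ref{SMOOTH} gives
\[
I(E)\le-\int_0^l(K+\dot T)\,dt+O(\e).
\]
The pairs $(c,E)$ for which $c$ runs from $Z^-$ to $Z^+$ and has length at most $\ell$ form a compact set independent of $\e$. By Lemma \ref{INT}, the integral has a positive minimum on this set. Thus $I(E)<0$, provided that $\e$ was chosen small enough.

In case (ii), $db^+=g_y(y,\cdot)$, where $y$ is the direction of the ray in (\ref{SUPP}). So $\mu^+=1$ and $y=c'(l)$. Apply (\ref{SUPP}) and (\ref{VAR}) along this ray, with a linear cutoff $j$ on longer and longer intervals. Since $K>0$, we get
\[
H^2b^+(E(l))\ge-T_{c'(l)}(E(l)).
\]
For $\bar F$, the same argument and (\ref{REV}) give $\mu^-=1$ and $H^2b^-(E(0))\ge T_{c'(0)}(E(0))$. The $T$-terms cancel, and $I(E)\le-\int K\,dt<0$.

In both cases, every critical point with $0<\mathcal E\le\ell^2$ has index at least $n-1$.

\medskip
\emph{The deformation.} Let $\eta>0$ be small. On $\{\eta/4\le\mathcal E\le\ell^2\}$, approximate $\mathcal E$ by a Morse function which is $C^1$-close to it everywhere and $C^2$-close near the critical set. The index bound persists (see \cite[\S22]{Mi}). Passing critical levels therefore attaches only cells of dimension at least $n-1$.

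Our family has dimension $k-1\le n-2$. Hence it can be deformed within $\{\mathcal E\le\ell^2\}$, relative to its boundary, into $\{\mathcal E\le\eta\}$. During the deformation the terminal points stay in $B$. By (\ref{NEST}), the initial points stay in a compact part of $\{b^+\ge3\}$. At the end the paths have length at most $\sqrt\eta$, so they lie in $B$. Thus the class is trivial.
\end{nproof}

\subsection{Proof of Theorem \ref{GM}}

\begin{nproof}
By Proposition \ref{CONN} and (\ref{PROD}), the pair $(\Omega,\partial\Omega)$ is $(n-1)$-connected. Lefschetz duality gives $H^i(\Omega;\mathcal L)=0$ for all $i\ge1$ and all local systems $\mathcal L$. A group whose first cohomology vanishes for all coefficients is trivial. So $\Omega$ is simply connected and acyclic, hence contractible. For $n\ge3$, the boundary $\partial\Omega$ is then simply connected as well.

If $n=2$, then $\Omega$ is a disc. If $n=3$, it is a ball by Perelman's solution of the Poincar\'e conjecture \cite{MT}. In both cases (\ref{PROD}) finishes the proof. If $n\ge4$, then $M$ is contractible and simply connected at infinity. Such a manifold is diffeomorphic to $\R^n$ for $n\ge5$ by Stallings \cite{St}, and homeomorphic to $\R^4$ for $n=4$ by Freedman \cite{Fre}.
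\end{nproof}

\section*{Appendix}

We prove Lemma \ref{SMOOTH} by a variant of the convolution method of Greene and Wu \cite{GW}, which is also used in \cite{SZ}.
\bigskip

\begin{nproof}
Let $h=e^{\lambda b}$ with $\lambda>0$. Since $\lambda^2\tau^2-\lambda\kappa|\tau|\ge-\kappa^2/4$ for all $\tau$, we have $(h\circ\gamma)''\ge-\frac{\kappa^2}4\,h\circ\gamma$ in the sense of supports, along normal geodesics near $Z$. Hence, uniformly for $v$ based near $Z$ with $F(v)$ near $1$,
\begin{equation}\label{DIFF}
h(\gamma_v(s))+h(\gamma_v(-s))-2h(\gamma_v(0))\ge-\Big(\frac{\kappa^2}4F(v)^2h(\gamma_v(0))+o(1)\Big)s^2 .
\end{equation}

Compose the flows of finitely many compactly supported vector fields that span $TM$ near $Z$. This gives diffeomorphisms $\theta_w$, $w\in\R^N$, such that $\theta_0$ is the identity and $w\mapsto\theta_w(x)$ is a submersion near $w=0$ for $x$ near $Z$. Let $\phi_\delta$ be a nonnegative mollifier supported in $|w|<\delta$. Then
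\[
h_\delta(x)=\int h(\theta_w(x))\,\phi_\delta(w)\,dw
\]
is $C^\infty$ near $Z$, and it converges uniformly there to $h$ as $\delta\to0$.

Let $v$ be a unit vector at a point of $Z$. The curve $\theta_w(\gamma_v(s))$ is within $O(|w|s^2)+O(|s|^3)$ of the geodesic with the same initial vector, and that geodesic has speed $1+O(|w|)$. Moreover, $(\theta_w)_*X=X+O(|w|)$. Since $h$ is locally Lipschitz, averaging (\ref{DIFF}) and the inequality $dh(X)\ge\lambda c_0h$ gives, for fixed $\lambda$ and small $\delta$,
\[
H^2h_\delta(v)\ge-\Big(\frac{\kappa^2}4+1\Big)h_\delta,\qquad dh_\delta(X)\ge\frac{\lambda c_0}2\,h_\delta\qquad\text{on }Z.
\]

Put $f=\lambda^{-1}\log h_\delta$ near $Z$. Then $df(X)\ge c_0/2$, and $H^2f(v)\ge-(\kappa^2/4+1)/\lambda$ for unit vectors $v\in\ker df$. Choose first $\lambda$ large and then $\delta$ small. Away from $Z$, patch $f$ with any smooth uniform approximation of $b$.
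\end{nproof}

\end{document}
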